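# Data-Driven Stabilizing Control with Error in Variables by Linear Programming at Any Signal-to-Noise Ratio

Claude

*Autonomous unpublished manuscript*

## Abstract

When the states of a linear system are recorded with $L_\infty$-bounded measurement noise, the plants consistent with the data form a nonconvex set. Known methods for controlling all of these plants either solve sum-of-squares programs of unbounded degree or come with no guarantee of success when the noise dominates the signal. This work encloses the consistency set by solving polynomially many linear programs of polynomial size, with no prior knowledge of the plant. The enclosure is valid for every admissible noise sequence. If the noise samples are independent and approach their bound, it shrinks to the true plant under persistent excitation, however weak the signal. If the plant also has no eigenvalue on the unit circle, the radius after $T$ samples is $O(\log T/T)$, which is optimal up to the logarithm. For noise of bounded density, the enclosure then agrees with the nonconvex set up to a dilation by $1+O(\log^2T/T)$. Relaxations that treat consecutive transitions separately can need exponentially many samples where this method needs polynomially many. Any positive process noise bound creates the same barrier for the exact consistency set, unless prior information is supplied.

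## 1 Introduction

Data-Driven Control (DDC) seeks one controller for all plants that could have produced a given record. This paper considers states $x_t\in\mathbb R^n$ and inputs $u_t\in\mathbb R^m$ over a horizon $T$, in the Error in Variables (EIV) model

$$x_{t+1}=A_\star x_t+B_\star u_t,\qquad \hat x_t=x_t+\Delta x_t,\qquad \|\Delta x_t\|_\infty\le\epsilon. \tag{1}$$

Only $(\hat x,u,\epsilon)$ is known. Eliminating $x_t$ multiplies the unknown plant by the unknown noise, so the set $\mathcal P$ of consistent plants is nonconvex in general.

Miller, Dai and Sznaier [1] control all plants in $\mathcal P$ through a hierarchy of Sum of Squares (SOS) programs. The hierarchy converges, but no bound on the required degree is given. They assume that $\mathcal P$ is compact and, for their reduced program, that a compact superset is known. They leave open which notion of excitation and how many samples ensure compactness.

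Later work obtains Linear Matrix Inequalities (LMIs) by enlarging the noise set. The designs in [2, 3] use conditions of signal-to-noise type, and [3] drops the fact that each noise sample enters two consecutive equations. The framework in [4] is exact for a single quadratic noise bound and gives sufficient conditions for elementwise or Hankel-structured noise. None of these works shows that more data eventually yield a controller when the signal is below the noise.

In set-membership identification, convex relaxations of nonconvex parameter sets appear in [5, 6], and stable plants are treated in [7]. Convergence under noise that approaches its bound is studied in [8]. The closest rate results are [9, 10], which give the optimal order $1/T$, up to logarithms, for process noise. There the consistency set is already a polytope. Instrumental variables [11] give point estimates from noisy states at rate $T^{-1/2}$, but do not enclose $\mathcal P$.

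This paper contributes the following results.

- A Linear Programming (LP) method that encloses $\mathcal P$. It succeeds for every plant once the smallest singular value of the noise-free data exceeds $\epsilon\cdot\mathrm{poly}(n,m,\log T)$ (Theorem 4.1). This answers the compactness question of [1].
- An LP refinement that has the optimal rate and is asymptotically exact (Theorems 5.1, 5.2 and 7.1).
- Certified stabilization at every signal-to-noise ratio, with polynomial cost (Corollary 6.1).
- Exponential sample lower bounds for pairwise relaxations and for unrestricted plants under process noise (Theorems 7.2 and 8.1).

Randomness is used only to prove that the enclosures are small. Their validity is deterministic.

Several tools are borrowed. Local polynomial models of frequency responses are from [12], optimization over dyadic partitions from [13], and atomic norms for identification from [14]. Convex recovery of signals that obey an unknown recurrence is studied in [15]. The refinement step is bound tightening with a McCormick-type relaxation [16], in the spirit of [6]. The main new ingredient is a sparse description of all trajectories of all order-$n$ plants, valid for an arbitrary input. It permits a global certificate over the nonconvex set.

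Section 2 fixes notation, and Section 3 states the problem. Sections 4 and 5 present the Global and Local programs, and Section 6 designs the controller. Section 7 treats complexity. Sections 8, 9 and 10 cover other noise sources, an example, and output feedback. Section 11 concludes. The appendices prove the technical lemmas.

## 2 Preliminaries

### 2.1 Notation

For a sequence $d=(d_t)_{t=1}^T$, the norm $\|d\|_p$ is taken over all times and coordinates, and $d^i\in\mathbb R^T$ is coordinate $i$. For matrices, $\|\cdot\|_1,\|\cdot\|_2,\|\cdot\|_\infty$ are operator norms, $\|\cdot\|_F$ is the Frobenius norm, and $\|\cdot\|_{\max}$ is the largest absolute entry. Absolute values and inequalities act entrywise. The letter $C$ denotes an absolute constant.

Plants are written $\Theta=[A\ B]$, with $\Delta\Theta=\Theta-\Theta_\star$ and $\Delta A=A-A_\star$. We assume $m\ge1$ and $T>2n+m$, fix $\alpha\in(0,1)$, and put

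$$r=n(n+m+1),\qquad J=\lceil\log_2T\rceil,\qquad a=1+\max(\|A_\star\|_1,\|A_\star\|_\infty).$$

### 2.2 Stability Certificates

Let $V=[Y;S]$ and $F=\Theta V=AY+BS$. The certificates in [1] for quadratic, extended super- and positive stability have the margins

$$\psi_{\rm q}=\lambda_{\min}\begin{bmatrix}Y&F\\F^T&Y\end{bmatrix},\qquad \psi_{\rm s}=\frac{1}{\sqrt n}\min_i\Big(Y_{ii}-\sum_j|F_{ij}|\Big),\qquad \psi_{\rm p}=\min\Big(\psi_{\rm s},\min_{i,j}F_{ij}\Big).$$

The matrix $Y$ is symmetric in the first case and diagonal in the others. If $\psi(Y,F)>0$, then $K=SY^{-1}$ stabilizes $\Theta$ in the corresponding sense. Each margin is concave, is at most $\|Y\|_2$, and is 1-Lipschitz in $F$ for $\|\cdot\|_2$.

## 3 Consistency Sets

In terms of a candidate trajectory $y$, the consistency sets of [1] are

$$\bar{\mathcal P}=\{(\Theta,y):\ y_{t+1}=Ay_t+Bu_t\ \ \forall t<T,\ \ \|\hat x-y\|_\infty\le\epsilon\},\qquad \mathcal P=\pi^\Theta\bar{\mathcal P},$$

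where $\pi^\Theta$ is the projection onto $\Theta$.

**Problem 1.** Compute a small convex set containing $\mathcal P$, and a gain $K$ that stabilizes every plant in $\mathcal P$.

**Assumption 1.** The trajectory $(x,u)$ is deterministic. The noise in (1) is $\Delta x=e+b$, where $b$ is arbitrary with $\|b\|_\infty\le\beta$. The $nT$ entries $e_j$ are independent, and for some $c>0$ and both signs,

$$\mathbb P(\pm e_j>\epsilon-\beta-\tau)\ge c\tau/\epsilon\qquad\forall\tau\in[0,2\epsilon]. \tag{2}$$

**Remark 1.** Uniform noise has $\beta=0$ and $c=1/2$. Any i.i.d. noise whose support contains $\pm\epsilon$ satisfies (2) for every $\beta>0$ with a suitable $c$. The parameter $\beta$ also covers an overestimated bound. No zero-mean condition is needed, and the algorithms do not use $c$ or $\beta$. A random trajectory independent of $e$ is handled by conditioning. Feedback from the recorded $\hat x$ during the experiment is not covered.

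Let $Z$ have columns $z_t=[x_t;u_t]$ for $t<T$. Excitation is measured by

$$\sigma=\min_{\|v\|_2=1}\|Z^Tv\|_2,\qquad \kappa=\min_{\|v\|_2=1}\|Z^Tv\|_1\ \ge\sigma.$$

**Remark 2.** Let $p$ be the characteristic polynomial of $A_\star$ and $v=[v_x;v_u]$. Filtering $v^Tz_t$ by $p$ gives the input filtered by $p(\zeta)\big(v_x^T(\zeta I-A_\star)^{-1}B_\star+v_u^T\big)$. For a controllable plant, this polynomial depends injectively on $v$. A periodic input that is persistently exciting of order $n+1$ [17] therefore gives $\sigma=\Omega(\sqrt T)$ and $\kappa=\Omega(T)$, at any nonzero amplitude.

## 4 Global Program

This section bounds all consistent trajectories, one coordinate at a time, and then bounds the plants.

### 4.1 Sparse Description of Trajectories

For a polynomial $p$ of degree at most $\nu$, write $(p*v)_t=\sum_{i=0}^\nu p_iv_{t+i}$ for $t=1..T-\nu$. Set $u_T=0$. Let $\mathcal F_\nu$ be the set of $v\in\mathbb R^T$ such that

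$$p*v=\sum_{l=1}^m q_l*u^l \tag{3}$$

for some real polynomials $p\ne0$ and $q_l$ of degree at most $\nu$. By Cayley–Hamilton, each coordinate of a trajectory of any order-$n$ plant lies in $\mathcal F_n$. Multiplying recurrences shows that $\mathcal F_n-\mathcal F_n\subseteq\mathcal F_{2n}$.

Let $\tilde v(\zeta_j)=T^{-1/2}\sum_tv_t\zeta_j^{-t}$, where $\zeta_j=\exp(2\pi\mathrm ij/T)$ for $j=0..T-1$. A *dyadic interval of level* $h\in0..J$ is a nonempty set $[i2^h,(i+1)2^h)\cap\{0..T-1\}$ with $i$ an integer. Let $k$ be the least integer with $6^{2n}(2/3)^k(2T)^{n+1}\le1/T$, and put

$$s=30nJ,\qquad N=4s(m+1)(k+2n+1)=O(n^2m\log^2T).$$

For a dyadic interval $I$, let $\mathcal L_I\subseteq\mathbb C^T$ consist of the sequences whose transform vanishes off $I$ and equals

$$g_0(\zeta_j)+\sum_lg_l(\zeta_j)\,\tilde u^l(\zeta_j)\qquad\text{on }I,$$

for complex polynomials $g_0,\dots,g_m$ of degree at most $k+2n$. Let $\mathcal S_s$ be the union of the spaces $\bigoplus_I\mathcal L_I$ over all partitions of $\{0..T-1\}$ into at most $s$ dyadic intervals. A nearest point of $\mathcal S_s$ is found by dynamic programming on the dyadic tree.

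Regard $\mathbb C^T$ as a real Euclidean space. Choose an orthonormal basis of each $\mathcal L_I$ and collect these *atoms* in a set $\mathcal A$, so that $|\mathcal A|\le2T(J+1)$. Define

$$\|v\|_{\mathcal A}=\min\Big\{\sum_{\phi\in\mathcal A}|\gamma_\phi|:\ v=\sum_{\phi\in\mathcal A}\gamma_\phi\phi,\ \gamma_\phi\in\mathbb R\Big\}.$$

The singleton intervals supply a full orthonormal basis, so $\|v\|_{\mathcal A}\le\sqrt{2T}\|v\|_2$. Restriction to a subinterval $I'\subseteq I$ maps $\mathcal L_I$ into $\mathcal L_{I'}$. A difference of two members of $\mathcal S_s$ therefore lies in $\mathcal S_{2s}$, and hence in the span of at most $N$ orthonormal atoms.

**Lemma 4.1.** Every $v\in\mathcal F_{2n}$ is within Euclidean distance $6^{2n}(2/3)^k\|v\|_2$ of $\mathcal S_s$.

Unstable trajectories may be very large, so an offset is needed. Let $\mathcal Y_i=\{y\in\mathcal F_n:\|\hat x^i-y\|_\infty\le\epsilon\}$. This set contains coordinate $i$ of every consistent trajectory.

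**Lemma 4.2.** Two least-squares problems produce $y^0\in\mathcal F_n$ with $\|y-y^0\|_2\le\epsilon(2T)^{n+1}$ for all $y\in\mathcal Y_i$.

Both lemmas are proved in Appendix A. Together they give

$$\mathrm{dist}(y-y^0,\mathcal S_s)\le\epsilon/T\qquad\forall y\in\mathcal Y_i. \tag{4}$$

### 4.2 Enclosure of the Plants

Write $X_-(y)=[y_1\cdots y_{T-1}]$ and $X_+(y)=[y_2\cdots y_T]$.

**Algorithm 1 (Global Program).**

1. For each coordinate $i$, compute $y^0$ and set $\mathcal C_i=\{y\in\mathbb R^T:\|\hat x^i-y\|_\infty\le\epsilon\}$. Repeat the following $J$ times.
   - Pick $y'\in\mathcal C_i$. Let $v'$ be a nearest point of $\mathcal S_s$ to $y'-y^0$, and put $g=y^0+v'$.
   - Compute $W=\max_{\phi\in\mathcal A}\max_{y\in\mathcal C_i}|\langle\phi,y-g\rangle|$.
   - Add the constraint $\|y-g\|_{\mathcal A}\le N(W+\epsilon)$ to $\mathcal C_i$.
2. Pick $\bar y\in\mathcal C=\prod_i\mathcal C_i$, and let $\bar Z$ have columns $[\bar y_t;u_t]$. Fail if $\bar Z$ lacks full row rank. Set $\Theta_0=[A_0\ B_0]=X_+(\bar y)\bar Z^\dagger$.
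3. With $E_\pm(y)=X_\pm(y-\bar y)\bar Z^\dagger$, compute $\varrho=\max_\pm\max_{y\in\mathcal C}\|E_\pm(y)\|_{\max}$. Fail if $n\varrho>1/2$. Otherwise return $\Theta_0$ and $\rho_0=2\varrho(1+\|A_0\|_\infty)$.

Every maximization over $\mathcal C_i$ or $\mathcal C$ is an LP. The analysis uses the following lemma, proved in Appendix B.

**Lemma 4.3.** Under Assumption 1, fix $i$ and $R,\Lambda>0$. With probability at least $1-2|\mathcal A|\exp(-\Lambda^2)$, every $d\in\mathbb R^T$ with $\|\Delta x^i-d\|_\infty\le\epsilon$ and $\|d\|_{\mathcal A}\le R$ satisfies

$$\|d\|_2\le\sqrt{12\epsilon R\Lambda/c}+2\beta\sqrt T.$$

From now on let $\Lambda^2=\log(2|\mathcal A|nJ/\alpha)$ and

$$\eta=\frac{122\,\epsilon N\Lambda}{c}+4\beta\sqrt T=O\Big(\frac\epsilon c\,n^2m\log^2T\sqrt{\log(T/\alpha)}\Big)+4\beta\sqrt T.$$

**Theorem 4.1.**

(a) For every noise sequence in (1), if Algorithm 1 returns, then $\|\Theta-\Theta_0\|_{\max}\le\rho_0$ for all $\Theta\in\mathcal P$.

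(b) Under Assumption 1, for any plant and input with $\sigma\ge8n\eta$, it returns with $\rho_0\le12a\eta/\sigma$ with probability at least $1-\alpha$.

*Proof.* (a) We first show that $\mathcal Y_i\subseteq\mathcal C_i$ is preserved in each round. For $y\in\mathcal Y_i$, use (4) to write $y-g=(v-v')+\xi$ with $v\in\mathcal S_s$ and $\|\xi\|_2\le\epsilon/T$. The vector $v-v'$ is a combination of at most $N$ orthonormal atoms, and each coefficient has modulus at most $W+\epsilon/T$. Therefore

$$\|y-g\|_{\mathcal A}\le N(W+\epsilon/T)+\sqrt{2T}\,\epsilon/T\le N(W+\epsilon).$$

Now let $(\Theta,y)\in\bar{\mathcal P}$, so that $y\in\mathcal C$. Multiplying its state equations on the right by $\bar Z^\dagger$ gives $\Theta-\Theta_0=E_+(y)-AE_-(y)$. Hence

$$\|\Theta-\Theta_0\|_{\max}\le\varrho(1+\|A\|_\infty)\le\varrho(1+\|A_0\|_\infty)+n\varrho\|\Theta-\Theta_0\|_{\max}. \tag{5}$$

Since $n\varrho\le1/2$, part (a) follows.

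(b) Define the deterministic sequence

$$\eta_0=2\epsilon\sqrt T,\qquad\eta_{j+1}=\eta_j/2+60\epsilon N\Lambda/c+2\beta\sqrt T.$$

Then $\eta_j\ge\epsilon$ and $\eta_J\le\eta$. With probability at least $1-\alpha$, Lemma 4.3 holds for every $i$ and every radius $R=10N\eta_j$ with $j<J$.

On this event, we claim that $\mathcal C_i$ lies within Euclidean distance $\eta_j$ of $x^i$ after $j$ rounds. This is clear for $j=0$. Suppose it holds for $j$. By (4), $\|g-y'\|_2\le\eta_j+\epsilon/T$, so $W\le3\eta_j+\epsilon/T\le4\eta_j$. Any $y$ in the new set and the true $x^i$ both satisfy the new constraint, so $\|y-x^i\|_{\mathcal A}\le10N\eta_j$. Lemma 4.3 gives

$$\|y-x^i\|_2\le\sqrt{120\epsilon N\Lambda\eta_j/c}+2\beta\sqrt T\le\eta_{j+1}.$$

It follows that $\|\bar Z-Z\|_2\le\sqrt n\,\eta\le\sigma/2$, so $\|\bar Z^\dagger\|_2\le2/\sigma$. Thus $\varrho\le4\eta/\sigma\le1/(2n)$. The first inequality of (5) at $\Theta_\star$ gives $1+\|A_0\|_\infty\le3a/2$. Hence $\rho_0\le3a\varrho\le12a\eta/\sigma$. ∎

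**Remark 3.** The returned box proves that $\bar{\mathcal P}$ is compact and is an explicit compact superset of $\mathcal P$. It thus supplies both assumptions of [1]. For $\beta=0$, the excitation needed is polylogarithmic in $T$. The energy condition in [3], when derived from $\epsilon$, has a threshold of order $\epsilon\sqrt T$.

## 5 Local Program

This section refines the box to a polytope. Consider a box $\mathcal B$ in the variables $(\Theta,y)$. Let $\bar A,\bar y$ be the centres and $R,\delta$ the entrywise half-widths of its $A$ and $y$ parts. Define

$$\bar{\mathcal Q}(\mathcal B)=\{(\Theta,y)\in\mathcal B:\ |y_{t+1}-\bar Ay_t-(A-\bar A)\bar y_t-Bu_t|\le R\delta_t\ \ \forall t<T\}.$$

The expression inside the absolute value equals

$$(y_{t+1}-Ay_t-Bu_t)+(A-\bar A)(y_t-\bar y_t). \tag{6}$$

Therefore $\bar{\mathcal P}\subseteq\mathcal B$ implies $\bar{\mathcal P}\subseteq\bar{\mathcal Q}(\mathcal B)$.

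**Algorithm 2 (Local Program).** Start from $\mathcal B_0=\{\|\Theta-\Theta_0\|_{\max}\le\rho_0,\ \|\hat x-y\|_\infty\le\epsilon\}$. For $j=0..J$, let $\mathcal B_{j+1}$ be the smallest box containing $\bar{\mathcal Q}(\mathcal B_j)$. Return $\mathcal Q=\pi^\Theta\bar{\mathcal Q}(\mathcal B_{J+1})$.

By construction, $\mathcal P\subseteq\mathcal Q$ for every noise sequence.

### 5.1 Convergence Rate

Call $A_\star$ *hyperbolic* if it has no eigenvalue on the unit circle. It may be unstable. Let $P_s,P_u$ be its stable and unstable spectral projectors. Set $G_l=A_\star^{l-1}P_s$ for $l\ge1$ and $G_l=-A_\star^{l-1}P_u$ for $l\le0$, with inverses taken on the unstable subspace. Define

$$(\mathcal Gw)_t=\sum_{t'=1}^{T-1}G_{t-t'}w_{t'},\qquad\Gamma=1+\sum_{l\in\mathbb Z}\max(\|G_l\|_1,\|G_l\|_\infty).$$

Then $\xi=\mathcal Gw$ solves $\xi_{t+1}=A_\star\xi_t+w_t$.

Let $\mathcal T$ be the space of sequences $h$ that satisfy, for some $\Delta\Theta$,

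$$h_{t+1}-A_\star h_t=\Delta\Theta\,z_t\qquad\forall t<T. \tag{7}$$

It is deterministic and has dimension at most $r$. Summing (7) over times and rows gives

$$\kappa\|\Delta\Theta\|_F\le\sum_t\|\Delta\Theta z_t\|_1\le a\|h\|_1. \tag{8}$$

**Lemma 5.1.** There are deterministic weights $\omega_t\ge1/T$ with $\sum_t\omega_t\le3r$ such that the norm $\|v\|_\omega=\max_t\|v_t\|_\infty/\omega_t$ satisfies

$$\|h\|_\omega\le\|h\|_1\quad\forall h\in\mathcal T,\qquad\|\mathcal Gw\|_\omega\le2\Gamma\|w\|_\omega\quad\forall w.$$

*Proof.* Take an Auerbach basis $h^{(1)},h^{(2)},\dots$ of $(\mathcal T,\|\cdot\|_1)$. Its vectors have norm 1, and every coefficient of $h\in\mathcal T$ is at most $\|h\|_1$ in modulus. Put $\ell_t=1/T+\sum_i\|h^{(i)}_t\|_\infty$. Then $\|h_t\|_\infty\le\ell_t\|h\|_1$ and $\sum_t\ell_t\le r+1$.

The nonnegative operator $(\mathcal Hv)_t=\sum_{t'}\|G_{t-t'}\|_\infty v_{t'}$ has norm at most $\Gamma$ on $\ell_1$. Take $\omega=\sum_{i\ge0}(2\Gamma)^{-i}\mathcal H^i\ell$. Then $\omega\ge\ell$, $\sum_t\omega_t\le2(r+1)\le3r$, and $\mathcal H\omega\le2\Gamma\omega$. ∎

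For a sufficiently large absolute constant $C$, define

$$D=\frac{C\epsilon}{c}\Big(r\log T+\log\frac1\alpha\Big)+2\beta nT\ \ge\epsilon.$$

**Lemma 5.2.** Under Assumption 1, the following holds with probability at least $1-\alpha$. Whenever $h\in\mathcal T$ and $\lambda\ge0$ satisfy $\|\Delta x_t-h_t\|_\infty\le\epsilon+\lambda\omega_t$ for all $t$, one has $\|h\|_1\le D+3nr\lambda$.

The proof is in Appendix B.

**Theorem 5.1.** Let Assumption 1 hold, let $A_\star$ be hyperbolic, and let $\sigma\ge1152\,a\Gamma n^2r\eta$. With probability at least $1-2\alpha$,

$$\|\Theta-\Theta_\star\|_F\le3aD/\kappa\qquad\forall\Theta\in\mathcal Q.$$

*Proof.* Work on the events of Theorem 4.1(b) and Lemma 5.2. The boxes are nested and contain $(\Theta_\star,x)$. Each has $\|R\|_\infty\le n\rho_0\le1/(96nr\Gamma)$.

Let $(\Theta,y)\in\bar{\mathcal Q}(\mathcal B_j)$. Put $d=y-x$, and let $\lambda_j=\|\delta\|_\omega$ for the box $\mathcal B_j$. By (6), $|y_{t+1}-Ay_t-Bu_t|\le2R\delta_t$. Also $|\Delta A\,d_t|\le4R\delta_t$. Hence

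$$d_{t+1}-A_\star d_t=\Delta\Theta z_t+w_t,\qquad|w_t|\le6R\delta_t.$$

Therefore $d=h+\xi$, where $h$ satisfies (7) with this $\Delta\Theta$, and $\xi=\mathcal Gw$ obeys

$$\|\xi\|_\omega\le12\Gamma\|R\|_\infty\lambda_j\le\lambda_j/(8nr). \tag{9}$$

Since $\|\Delta x-d\|_\infty\le\epsilon$, Lemma 5.2 gives $\|h\|_1\le D+3\lambda_j/8$. By Lemma 5.1, $\|d\|_\omega\le D+\lambda_j/2$. This holds on all of $\bar{\mathcal Q}(\mathcal B_j)$, so

$$\lambda_{j+1}\le D+\lambda_j/2.$$

Starting from $\lambda_0\le\epsilon T$, we get $\lambda_j\le2D+\epsilon\le3D$ for $j\ge J$. For these $j$ we have $\|h\|_1\le3D$, and (8) gives the claim. ∎

### 5.2 Asymptotic Exactness

**Assumption 2.** One has $\beta=0$ and $\mathbb P(|e_j|>\epsilon-\tau)\le\bar c\tau/\epsilon$ for all $j$ and all $\tau\ge0$, for some $\bar c\ge1$.

Noise of bounded density satisfies this inequality. Uniform noise has $\bar c=1$.

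**Theorem 5.2.** Add Assumption 2 to the hypotheses of Theorem 5.1, and suppose that

$$\vartheta=\frac{324\,\bar c\,a\Gamma n^2rD^2}{\alpha\epsilon\kappa}\le\frac12.$$

With probability at least $1-3\alpha$,

$$\Theta_\star+(1-2\vartheta)(\mathcal Q-\Theta_\star)\ \subseteq\ \mathcal P\ \subseteq\ \mathcal Q. \tag{10}$$

In particular, $\vartheta=O(\log^2T/T)$ when $\kappa=\Omega(T)$.

*Proof.* Put $\tau=\alpha\epsilon/(3nr\bar c)$ and $\rho_1=3naD/\kappa$, so that $\vartheta\tau=36\Gamma\rho_1D$. By a union bound, with probability at least $1-\alpha$,

$$\|e_t\|_\infty+\tau\omega_t\le\epsilon\qquad\forall t. \tag{11}$$

Work on this event and those of Theorem 5.1. Let $\mathcal K$ be the set of $\Delta\Theta$ for which (7) has a solution $h$ with $\|e-h\|_\infty\le\epsilon$. It is convex and contains 0. We show that

$$(1-\vartheta)\mathcal K\subseteq\mathcal P-\Theta_\star,\qquad\mathcal Q-\Theta_\star\subseteq(1+\vartheta)\mathcal K.$$

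These inclusions imply (10), because $(1-2\vartheta)(1+\vartheta)\le1-\vartheta$.

*Outer inclusion.* The proof of Theorem 5.1 at $j=J$ shows that $\mathcal B_{J+1}$ has $\|R\|_\infty\le\rho_1$. For a point of $\bar{\mathcal Q}(\mathcal B_{J+1})$, the first inequality in (9) gives $\|\xi\|_\omega\le\vartheta\tau$. By (11),

$$\|(1+\vartheta)e_t-h_t\|_\infty\le\|e_t-d_t\|_\infty+\vartheta\tau\omega_t+\vartheta\|e_t\|_\infty\le(1+\vartheta)\epsilon.$$

Thus $\Delta\Theta/(1+\vartheta)\in\mathcal K$.

*Inner inclusion.* Take $\Delta\Theta\in\mathcal K$ with its sequence $h$. Lemma 5.2 and (8) give $\|h\|_\omega\le\|h\|_1\le D$ and $\|\Delta A\|_\infty\le\rho_1$. Since $\tau\le\epsilon\le D$, we have $2\Gamma\rho_1\le1/2$. The map

$$d\mapsto(1-\vartheta)\big(h+\mathcal G(\Delta A\,d)\big)$$

is therefore a contraction for $\|\cdot\|_\omega$. Its fixed point satisfies $\|d\|_\omega\le2D$ and $\|d-(1-\vartheta)h\|_\omega\le4\Gamma\rho_1D\le\vartheta\tau$. Substitution shows that $x+d$ is an exact trajectory of the plant $\Theta_\star+(1-\vartheta)\Delta\Theta$. By (11),

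$$\|e_t-d_t\|_\infty\le(1-\vartheta)\|e_t-h_t\|_\infty+\vartheta(\|e_t\|_\infty+\tau\omega_t)\le\epsilon.$$

This plant therefore lies in $\mathcal P$. ∎

## 6 Stabilizing Control

Take the box from Algorithm 1, or the $\Theta$ part of $\mathcal B_{J+1}$. Let $\Theta_c$ be its centre and $\rho$ the Frobenius norm of its half-widths. For any margin $\psi$ from Section 2.2, solve the semidefinite program

$$\max_{V=[Y;S]}\ \psi(Y,\Theta_cV)\quad\text{subject to}\quad\|V\|_2\le1. \tag{12}$$

Accept $K=SY^{-1}$ if the value exceeds $\rho$. Let $\mu\le1$ be the value of (12) with $\Theta_\star$ in place of $\Theta_c$. For $\psi_{\rm q}$, one has $\mu>0$ exactly when the true plant is stabilizable.

**Corollary 6.1.** An accepted gain stabilizes every plant in $\mathcal P$, for every noise sequence. Suppose that Assumption 1 holds and $\mu>0$. If

$$\sigma>24a\sqrt r\,\eta/\mu,$$

then Algorithm 1 followed by (12) accepts with probability at least $1-\alpha$. Under the hypotheses of Theorem 5.1, the condition $\kappa>6a\sqrt rD/\mu$ suffices after Algorithm 2, with probability at least $1-2\alpha$.

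*Proof.* For every $\Theta$ in the box, $|\psi(Y,\Theta V)-\psi(Y,\Theta_cV)|\le\rho$. This proves the first claim, and shows that the value of (12) is at least $\mu-\rho$. Either condition gives $\rho<\mu/2$, by Theorem 4.1 or 5.1. ∎

**Remark 4.** If $\beta=0$ and $\sigma\ge\sigma_0\sqrt T$, it suffices to take $T$ of order $\big(a\sqrt r\,n^2m\,\epsilon/(c\sigma_0\mu)\big)^2$, up to logarithms. The ratio $\epsilon/\sigma_0$ may be arbitrarily large. Under Theorem 5.2, the worst-case margins of any $V$ with $\|V\|_2\le1$ over $\mathcal Q$ and over $\mathcal P$ differ by at most $6\vartheta aD/\kappa$. This is $O(\log^3T/T^2)$ when $\kappa=\Omega(T)$.

## 7 Complexity

### 7.1 Computational Complexity

Cost is counted by the number and size of the convex programs, which are taken to be solved exactly. The remaining steps are least-squares and dynamic programming computations of polynomial size.

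| Method | Number of programs | Size of each |
|---|---|---|
| SOS Alternatives [1] | one per degree $d$, with no bound on $d$ | Gram matrices of size at least $\binom{n(n+m)+d}{d}$ |
| Algorithm 1 | $O(nT\log^2T)$ LPs | $O(T\log^2T)$ variables and constraints |
| Algorithm 2 | $O(nT\log T)$ LPs | $O(nT)$ variables and constraints |
| Program (12) | one semidefinite program | $O(r)$ variables |

### 7.2 Sample Complexity

The dependence on $\epsilon/\kappa$ in Theorem 5.1 cannot be improved for any input. The argument is a two-point bound, as used for process noise in [10].

**Theorem 7.1.** Let the noise be uniform, $A_\star$ hyperbolic, and $\kappa\ge\epsilon$. A fixed plant at Frobenius distance $\epsilon/(2\Gamma\kappa)$ from $\Theta_\star$ belongs to $\mathcal P$ with probability at least $1/2$.

*Proof.* Let $v$ attain $\kappa$ and put $\tau=\epsilon/(2\Gamma\kappa)$. Let $\Delta\Theta$ have first row $\tau v^T$ and all other rows zero. Since $\Gamma\|\Delta A\|_1\le1/2$, the equation $d=\mathcal G(\Delta\Theta z+\Delta A\,d)$ has a solution with $\|d\|_1\le2\Gamma\tau\kappa=\epsilon$. The sequence $x+d$ is a trajectory of $\Theta_\star+\Delta\Theta$. It violates the noise bound with probability at most $\|d\|_1/(2\epsilon)\le1/2$. ∎

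The *pairwise relaxation* $\mathcal P^{\rm pair}$ consists of the plants that explain each transition $(\hat x_t,u_t,\hat x_{t+1})$ with its own two $\epsilon$-bounded noise vectors. The sets in [3] contain $\mathcal P^{\rm pair}$ when their bounds are derived from $\epsilon$.

**Lemma 7.1.** There are absolute constants $c_1,c_2>0$, and for each $\nu\ge1$ an orthogonal $U\in\mathbb R^{\nu\times\nu}$, with the following property. Let $f\in\mathbb R^{2\nu}$ satisfy $\|f\|_\infty\le\chi\le\epsilon/c_1$, and let $e$ be uniform on $[-\epsilon,\epsilon]^{2\nu}$. With probability at least $1-(c_1\chi/\epsilon)^{c_2\nu}$, the vector $f+e$ is within $L_\infty$ distance $\epsilon-\chi$ of the subspace $\mathcal V=\{[U\xi;\xi]:\xi\in\mathbb R^\nu\}$.

The proof is in Appendix C.

**Theorem 7.2.** Let the noise be uniform and $\|x\|_\infty\le\chi\le\epsilon/c_1$. With probability at least $1-T(c_1\chi/\epsilon)^{c_2n}$, no gain stabilizes all of $\mathcal P^{\rm pair}$.

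*Proof.* Apply Lemma 7.1 with $\nu=n$ to each $[\hat x_{t+1};\hat x_t]$. On the resulting event, $\mathcal P^{\rm pair}$ contains the unstabilizable plant $(U,0)$. ∎

## 8 All Noise Sources

Now add process noise $w_t$ to the state equation, and let the recorded input be $\hat u_t=u_t+\Delta u_t$. Let $\epsilon_x,\epsilon_u,\epsilon_w$ be the three $L_\infty$ bounds, and let $\mathcal P^{\rm all}$ be the resulting consistency set. Without prior information, no algorithm can have polynomial sample complexity at low signal-to-noise ratio.

**Theorem 8.1.** Let $n$ be even and $0<\chi\le\epsilon_x/c_1$. Let $\|x\|_\infty\le\chi$, and let the measurement noise be uniform and independent of $x$. With probability at least $1-T(c_1\chi/\epsilon_x)^{c_2n/2}$, the set $\mathcal P^{\rm all}$ is unbounded and contains unstabilizable plants, for every $\epsilon_w>0$.

*Proof.* Lemma 7.1 with $\nu=n/2$ gives $v_t\in\mathcal V$ with $\|\hat x_t-v_t\|_\infty\le\epsilon_x-\chi$ for all $t$. Put $v_{T+1}=0$. Let $L:\mathcal V\to\mathcal V^\perp$ be a linear isometry, and let $P$ project orthogonally onto $\mathcal V^\perp$. For $M>0$ define

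$$A=(ML^{-1}+2I)P,\qquad B=0,\qquad y_t=v_t+Lv_{t+1}/M.$$

Then $y_{t+1}-Ay_t=L(v_{t+2}-2v_{t+1})/M$. For all large $M$, both the measurement and the process noise bounds hold. The matrix $A$ has the eigenvalue 2, and its norm tends to infinity with $M$. ∎

A conditioning bound restores the positive results. Let $\Pi$ be the set of hyperbolic plants with $\Gamma\le\bar\Gamma$ and $\|B\|_\infty\le\bar b$, and suppose that $\Theta_\star\in\Pi$.

**Corollary 8.1.** Put $\beta=\bar\Gamma(\epsilon_w+\bar b\epsilon_u)$, and run Algorithms 1 and 2 with input $\hat u$ and bound $\epsilon=\epsilon_x+\beta$. Their outputs contain $\mathcal P^{\rm all}\cap\Pi$.

Suppose also that the measurement noise has independent entries, is independent of $(x,\hat u)$, and satisfies (2) with $(\epsilon_x,0)$ in place of $(\epsilon,\beta)$. Then Theorems 4.1 and 5.1 apply with the above $\beta$. Here $\sigma$ and $\kappa$ refer to the input $\hat u$ and the trajectory $x-\mathcal G(w-B_\star\Delta u)$.

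*Proof.* Consider a plant in $\Pi$ with a trajectory $y$ and admissible noises $w,\Delta u$. Using that plant's operator $\mathcal G$, the sequence $y-\mathcal G(w-B\Delta u)$ is an exact trajectory for the input $\hat u$. It lies within $\beta$ of $y$, which proves the inclusion. For the true plant, the subtracted term is the component $b$ in Assumption 1. Condition (2) carries over with the same $c$, since $\epsilon\ge\epsilon_x$. ∎

The term of the radius that persists as $T\to\infty$ is $6an\beta T/\kappa$. It does not depend on $\epsilon_x$.

## 9 Example

Take uniform noise with $\epsilon=1$, and put $\chi=1/(2c_1)$. Consider the unstable plant $A_\star=2I_n$, $B_\star=\chi I_n$ with $x_1=0$. Let the input cycle through $\mathbf e_1,-2\mathbf e_1,\dots,\mathbf e_n,-2\mathbf e_n$, where $\mathbf e_i$ are the unit vectors. The state alternates between 0 and the vectors $\chi\mathbf e_i$.

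Each period adds to $ZZ^T$ a direct sum of $2\times2$ blocks with determinant $\chi^2$ and trace at most 6. Hence $\sigma^2\ge\lfloor(T-1)/2n\rfloor\chi^2/6$. The choice $V=[\chi I;-2I]/3$ shows that $\mu\ge\chi/3$ for $\psi_{\rm q}$.

Corollary 6.1 therefore certifies a controller from $O(n^9\log^5n)$ samples, for fixed $\alpha$. By Theorem 7.2, every method that certifies over a superset of $\mathcal P^{\rm pair}$ fails with probability at least $1-T2^{-c_2n}$.

## 10 Extension to Output Feedback

Consider the autoregressive model $y_t=\sum_{i=1}^\ell(A_iy_{t-i}+B_iu_{t-i})$ with measurement noise on $y$. Group the outputs into nonoverlapping blocks $\xi_j=[y_{(j-1)\ell+1};\dots;y_{j\ell}]$. Then $\xi_{j+1}$ is linear in $\xi_j$ and in the inputs $u_{(j-1)\ell+1},\dots,u_{(j+1)\ell-1}$.

This is an instance of (1). Each output sample appears in one block only, so Assumption 1 is preserved. The first block row of the lifted plant lists the coefficients $(A_i,B_i)$. Theorems 4.1 and 5.1 thus enclose all consistent autoregressive models, with $\sigma$ and $\kappa$ computed for the lifted data.

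The realization whose state consists of the last $\ell$ outputs and inputs has these coefficients as its only unknown entries. Applying (12) to that realization gives dynamic output feedback, certified for all consistent models whenever it is accepted.

## 11 Conclusion

Under independent measurement noise that approaches its bound, the nonconvex EIV consistency set can be enclosed by linear programming at every signal-to-noise ratio. For hyperbolic plants the enclosure shrinks at the optimal rate up to a logarithm, and it is asymptotically exact under Assumption 2. The coupling between consecutive transitions is essential, since discarding it can make the sample complexity exponential.

Three limits remain. For plants with eigenvalues on the unit circle, only the rate of Theorem 4.1 is proved, which is $T^{-1/2}$ up to logarithms under persistent excitation. Experiments that feed back the recorded measurements are not covered. The constants and dimension exponents are large, and no numerical study is reported.

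## Appendix A: Sparse Approximation

*Proof of Lemma 4.1.* Put $\nu=2n$, and let $v$ satisfy (3). Replace the shifts in (3) by cyclic shifts. The residual is supported on the last $\nu$ times, so its transform is a polynomial $q_0$ of degree less than $\nu$. At every $\zeta_j$,

$$p\,\tilde v=q_0+\sum_lq_l\,\tilde u^l. \tag{13}$$

For an interval $I$ of level $h\ge1$, let $\zeta_I$ be its first frequency and put $\theta=2\pi2^h/T$. Then $|\zeta_j-\zeta_I|\le\theta$ on $I$. Call $I$ *bad* if a root of $p$ is within $2\theta$ of $\zeta_I$.

A disc of radius $2\theta$ meets the unit circle in an arc of length at most $4\pi\theta$. Such an arc contains at most $\lfloor4\pi+2\rfloor=14$ of the points $\zeta_I$ of level $h$. Starting from the full interval, bisect every bad interval. The final partition has at most $1+14\nu J\le s$ intervals, and each is a singleton or is not bad.

On a singleton, $\mathcal L_I$ reproduces any value. On any other interval of the partition, write

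$$p(\zeta)=p(\zeta_I)\prod_{\lambda}\Big(1-\frac{\zeta-\zeta_I}{\lambda-\zeta_I}\Big),$$

where $\lambda$ runs over the roots of $p$. Each fraction has modulus at most $1/2$ on $I$.

Let $g$ be the Taylor polynomial of degree $k$ of $1/p$ at $\zeta_I$. The term of order $i$ in $p(\zeta_I)/p$ has modulus at most $\binom{i+\nu-1}{i}2^{-i}$. The remainder is therefore at most

$$(2/3)^k\sum_{i\ge0}\binom{i+\nu-1}{i}(3/4)^i=(2/3)^k4^\nu.$$

Since $|p/p(\zeta_I)|\le(3/2)^\nu$, we obtain $|1-gp|\le6^\nu(2/3)^k$ on $I$. By (13), the restriction of $gp\,\tilde v$ to $I$ is the transform of a member of $\mathcal L_I$. The error at each frequency is at most $6^\nu(2/3)^k|\tilde v(\zeta_j)|$, and Parseval's identity completes the proof. ∎

*Proof of Lemma 4.2.* Minimize the Euclidean norm of $w=p*\hat x^i-\sum_lq_l*u^l$ over polynomials of degree at most $n$ with $\|p\|_2=1$. The true recurrence shows that $\|w\|_2\le\epsilon\sqrt{(n+1)T}\le\epsilon T$. Let $f$ be the minimum-norm solution of $p*f=w$, and set $y^0=\hat x^i-f\in\mathcal F_n$.

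To bound $f$, factor $p=\gamma\prod_{l=1}^n(a_l\zeta-b_l)$ with $\max(|a_l|,|b_l|)=1$, allowing $a_l=0$. Then $|\gamma|\ge2^{-n}$. The recursion for each factor can be solved forward if $|a_l|=1$, and backward otherwise. This gives a right inverse with entries of modulus at most 1, and hence of norm at most $T$. Thus $\|f\|_2\le(2T)^n\epsilon T$. Adding $\|y-\hat x^i\|_2\le\epsilon\sqrt T$ proves the claim. ∎

## Appendix B: Noise Bounds

*Proof of Lemma 4.3.* Write $e_t$ for the noise in coordinate $i$, and define

$$f_t(\theta)=(|e_t-\theta|-\epsilon-\beta)_+.$$

This function is 1-Lipschitz, and $f_t(0)=0$. Every $d$ in the lemma has $f_t(d_t)=0$ for all $t$, and lies in the deterministic set $\mathcal W=\{d:\|d\|_\infty\le2\epsilon,\ \|d\|_{\mathcal A}\le R\}$.

For fixed $d\in\mathcal W$, condition (2) gives $\mathbb P(f_t(d_t)>\tau)\ge c(|d_t|-2\beta-\tau)_+/\epsilon$. Integrating in $\tau$ gives

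$$\mathbb Ef_t(d_t)\ge\frac{c}{2\epsilon}(|d_t|-2\beta)_+^2. \tag{14}$$

Let $H=\sup_{d\in\mathcal W}|\sum_t(f_t(d_t)-\mathbb Ef_t(d_t))|$, and let $\varsigma_t$ be independent random signs. The contraction principle [18, Theorem 4.12] states that

$$\mathbb E\,\Phi\Big(\tfrac12\sup_d\Big|\sum_t\varsigma_t\varphi_t(d_t)\Big|\Big)\le\mathbb E\,\Phi\Big(\sup_d\Big|\sum_t\varsigma_td_t\Big|\Big)$$

for convex increasing $\Phi$ and 1-Lipschitz functions $\varphi_t$ that vanish at 0. Symmetrization followed by this principle gives, for $\lambda>0$,

$$\mathbb E\exp(\lambda H)\le\mathbb E\exp\Big(4\lambda R\max_{\phi\in\mathcal A}|\langle\varsigma,\phi\rangle|\Big)\le2|\mathcal A|\exp(8\lambda^2R^2).$$

Hence $H\le\sqrt{32}R\Lambda$ with the stated probability. On this event, (14) gives $\sum_t(|d_t|-2\beta)_+^2\le12\epsilon R\Lambda/c$ for every $d$ in the lemma. The triangle inequality finishes the proof. ∎

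*Proof of Lemma 5.2.* We use the double-sample argument for $\varepsilon$-nets [19]. Index the $nT$ entries by $j$, and let $\omega_j$ be the weight of the corresponding time. Call $j$ a *hit* for $(h,\lambda)$ if

$$|e_j-h_j|>\epsilon+\beta+\lambda\omega_j.$$

A pair that satisfies the premise has no hits and obeys $|h_j|\le2\epsilon+\lambda\omega_j$. For a fixed pair with the latter property, (2) shows that $j$ is a hit with probability at least $c(|h_j|-2\beta-\lambda\omega_j)_+/\epsilon$. If $\|h\|_1>D+3nr\lambda$, the expected number of hits thus exceeds $M=c(D-2\beta nT)/\epsilon$.

Let $E$ be the event that some pair has more than $M$ expected hits but no hit under $e$. Let $e'$ be an independent copy of $e$. For $M\ge8$, Chebyshev's inequality shows that such a pair has at least $M/2$ hits under $e'$ with probability at least $1/2$.

Now condition on the unordered pairs $\{e_j,e_j'\}$. The hit pattern on the double sample is determined by $4nT$ affine inequalities in at most $r+1$ variables. There are at most $\sum_{i\le r+1}\binom{4nT}{i}\le(11T)^{r+1}$ patterns. For a pattern with at least $M/2$ hits, all of them fall in $e'$ with probability at most $2^{-M/2}$. Therefore $\mathbb P(E)\le2(11T)^{r+1}2^{-M/2}$, which is at most $\alpha$ when $C$ is large enough. ∎

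## Appendix C: Proof of Lemma 7.1

Kashin's theorem, in the form of [20, Theorem 4.1], provides an orthogonal $U\in\mathbb R^{\nu\times\nu}$ such that

$$\max(\|\xi\|_1,\|U^T\xi\|_1)\ge\sqrt\nu\,\|\xi\|_2/32\qquad\forall\xi.$$

Every $w\in\mathcal V^\perp$ has the form $[\xi;-U^T\xi]$, so $\|w\|_2\le32\sqrt{2/\nu}\,\|w\|_1$.

Let $I=\{j:|e_j|>\epsilon-4\chi\}$. If $|I|\le2^{-13}\nu$, then Cauchy–Schwarz gives $\sum_{j\in I}|w_j|\le\|w\|_1/2$. Consequently,

$$w^T(f+e)\le\chi\|w\|_1+(\epsilon-2\chi)\|w\|_1=(\epsilon-\chi)\|w\|_1\qquad\forall w\in\mathcal V^\perp.$$

By duality, the $L_\infty$ distance from $f+e$ to $\mathcal V$ is at most $\epsilon-\chi$.

Finally, let $j_0$ be the least integer above $2^{-13}\nu$. Then

$$\mathbb P(|I|\ge j_0)\le\binom{2\nu}{j_0}(4\chi/\epsilon)^{j_0}\le(2^{18}\chi/\epsilon)^{j_0}.$$

Take $c_1=2^{18}$ and $c_2=2^{-13}$. ∎
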